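\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\overline{\mathbb F}_2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Monodromy of the Bethe Ansatz:\\ Twisted XXX Chain of Odd Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for the homogeneous spin-$\frac12$ XXX chain of odd length $N$, all eigenvalues with $M$ magnons and a given momentum are branches of a single algebraic function of the twist, provided that some prime factor of $N$ does not divide $M$. This covers every sector when $N$ is squarefree, and the sectors $S^z=\pm\frac12$ for every odd $N$. For a set of pairs $(N,M)$ of positive density, the monodromy group contains the alternating group on all the states of a sector. The proofs use degenerations of the Bethe equations at the prime $2$ and at a prime dividing $N$.
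\end{abstract}

\section{Introduction}

The spectrum of the closed XXX chain with an arbitrary twist has several exact descriptions. One can diagonalize the twist and use the ordinary Bethe equations. One can also keep it non-diagonal and use the inhomogeneous T-Q equations and the modified quantum Wronskian of Belliard, Slavnov and Vallet \cite{BSV}. Either way one obtains a polynomial system with exponentially many solutions, and finding them is among the open problems listed in \cite{BSV}. Completeness theorems \cite{MTV,TV} count these solutions. They do not say whether the system splits into smaller ones, or how its solutions are related to each other.

We study this question for the homogeneous spin-$\frac12$ chain. If the twist is invertible and diagonalizable, the Hamiltonian is conjugate, up to normalization, to
\begin{gather}\label{H}
H(x)=\sum_{k\in\ZZ/N}\Big(x\,\sigma^-_k\sigma^+_{k+1}+x^{-1}\sigma^+_k\sigma^-_{k+1}+\tfrac12(\sigma^z_k\sigma^z_{k+1}-1)\Big),
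\end{gather}
where $\kappa=x^N$ is the ratio of the eigenvalues of the twist. For $|x|=1$ this is the Heisenberg ring with a flux. For $x>0$ it is the generator of the symmetric exclusion process, deformed to count the current. It preserves the number $M$ of magnons and the momentum.

Our first result (Theorem~\ref{T:irr}) holds when $N$ is odd and has a prime factor that does not divide $M$. It states that \emph{the characteristic polynomial of $H(x)$ in each momentum sector is irreducible over $\CC(x)$}. Thus any solution of the Bethe equations that describes an eigenstate can be analytically continued in the twist into all the others of its sector. Our second result (Theorem~\ref{T:alt}) holds for a set of pairs $(N,M)$ of positive density. It states that \emph{the monodromy group of a sector is the alternating or the symmetric group of degree $\frac1N\binom NM$}.

Reaching excited states by analytic continuation is an idea that goes back to Bender and Wu \cite{BW}, and in integrable models to Dorey and Tateo \cite{DT}; see \cite{EG} for a proof in the case of the quartic oscillator. For short untwisted XXX chains, factorizations and Galois groups were computed in \cite{BM,JJZ,Mil}, and symmetric Galois groups are conjectured in \cite{BM} for the ground state energy. The closest work is that of Prolhac. For the totally asymmetric exclusion process the Bethe equations decouple, and he showed that the Riemann surface of the eigenvalues is connected exactly when $N$ and $M$ are coprime \cite{P1}. He then studied the partially asymmetric process \cite{P3}, in particular by mapping the decoupled roots to the true ones as formal series in the backward hopping rate \cite{P2}. We know of no earlier proof of irreducibility for the isotropic chain with an unbounded number of magnons.

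The difficulty is that \eqref{H} has no parameter besides the twist, so it cannot be deformed to a simpler model. We use small parameters of an arithmetic kind instead. At a prime $p$ dividing $N$, the length $N$ is small, and the Bethe equations are a convergent perturbation of decoupled ones. This is a $p$-adic counterpart of the construction of \cite{P2}. At the prime $2$, the interaction is small, and the chain reduces to free fermions. Resonant pairs of fermions then obey a residual equation, analogous to that of Fabricius and McCoy for exact strings \cite{FM}. (For the Gaudin model in positive characteristic, see \cite{Var}.) Each degeneration gives a part of the monodromy, and a combinatorial argument joins the two parts.

In Section~\ref{S:BA} we label the eigenstates by their behaviour at $x=0$. Sections~\ref{S:p} and~\ref{S:2} treat the two degenerations. Irreducibility is proved in Section~\ref{S:irr}, and the monodromy group is studied in Section~\ref{S:alt}. Section~\ref{S:con} lists what remains open. Two auxiliary lemmas are proved in the appendices.

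\section{Bethe ansatz at small twist}\label{S:BA}

Throughout, $N$ is odd and $\zeta=e^{2\pi i/N}$. Spin reversal exchanges $(M,x)$ with $(N-M,x^{-1})$, so we assume $0<M<N/2$. We also replace $x$ by $(-1)^{M-1}x$ in \eqref{H}. This removes a sign and affects none of our statements. Let $\chi_P(E,x)$ be the characteristic polynomial of $H(x)$ on the $M$-magnon states with translation eigenvalue $\zeta^P$, where $P\in\ZZ/N$.

We recall the coordinate Bethe ansatz \cite{Bethe}. The Bethe equations are
\begin{gather}\label{BE}
z_j^N=x^N\prod_{k}S(z_j,z_k),\qquad S(z,w)=\frac{1+zw-2z}{1+zw-2w}.
\end{gather}
In terms of the rapidities of \cite{BSV}, $z_j=(u_j+c)/u_j$. Put $z_j=xy_j$. For a solution of \eqref{BE}, the wave function
\begin{gather}\label{psi}
\psi(n_1<\dots<n_M)=\sum_{\pi\in S_M}\operatorname{sgn}(\pi)\prod_{j<k}(1+z_{\pi j}z_{\pi k}-2z_{\pi j})\prod_j\big((-1)^{M-1}y_{\pi j}\big)^{n_j}
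\end{gather}
satisfies $H\psi=E\psi$ with $E=\sum_j(z_j+z_j^{-1}-2)$. Its translation eigenvalue is $\prod_jy_j$.

At $x=0$ the equations become $y_j^N=1$, with an invertible Jacobian. Hence, for each $M$-element subset $I\subset\ZZ/N$, there is a unique solution $y^I_j\in\QQ(\zeta)[[x]]$, $j\in I$, with $y^I_j(0)=\zeta^j$. These series are algebraic over $\QQ(x)$. Such expansions at extreme twist are standard, see \cite{GJS,TV}. We write $E_I$ for the energy and put
\begin{gather*}
Q_I(y)=\prod_{j\in I}(y-y^I_j),\qquad P(I)=\sum_{j\in I}j,\qquad \Omega_P=\{I:P(I)=P\}.
\end{gather*}
Since $S(z,w)S(w,z)=1$, we have $\prod_jy^I_j=\zeta^{P(I)}$.

\begin{prop}\label{P:formal}
We have $\chi_P=\prod_{I\in\Omega_P}(E-E_I)$. Each $\Omega_P$ contains a set $I$ such that $E_I\neq E_{I'}$ for all $M$-element subsets $I'\ne I$.
\end{prop}

\begin{proof}
At $x=0$ the vectors \eqref{psi} are the Slater determinants of $N$ independent plane waves. So they form a basis over $\CC((x))$, which gives the factorization.

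Each $\Omega_P$ contains a union $I$ of at most two cyclic intervals. Indeed, take an interval of length $M-1$ and one more element. Moving that element gives $N-M+1\ge\gcd(N,M)$ consecutive momenta, and shifting the whole set adds multiples of $M$.

Suppose $E_I=E_{I'}$. The coefficient of $x^{-1}$ gives $\sum_I\zeta^{-j}=\sum_{I'}\zeta^{-j}$. As $N$ is odd, Galois conjugation gives $\sum_I\zeta^{nj}=\sum_{I'}\zeta^{nj}$ for all $|n|\le2$. There is a real trigonometric polynomial of degree at most two that is positive on $I$ and negative on its complement. Its sums over $I$ and $I'$ agree, so $I'=I$.
\end{proof}

For tuples of subsets we write
\begin{gather*}
(I_1,\dots,I_r)\approx(I'_1,\dots,I'_r)
\end{gather*}
if the coefficients of $Q_{I_1},\dots,Q_{I_r}$ satisfy the same polynomial relations over $\QQ(\zeta)[x]$ as those of $Q_{I'_1},\dots,Q_{I'_r}$. The series have coefficients in $\QQ(\zeta)$, so the definition is unchanged if $\QQ(\zeta)$ is replaced by any larger field of constants. Over $\CC$ it means that one automorphism of the algebraic closure of $\CC(x)$ takes each $Q_{I_t}$ to $Q_{I'_t}$. This automorphism takes $E_{I_t}$ to $E_{I'_t}$.

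By uniqueness, $y^{I+a}_{j+a}(x)=\zeta^ay^I_j(\zeta^ax)$. Therefore $\approx$ is preserved by shifting all the sets by the same $a$, and
\begin{gather}\label{shift}
\chi_{P+M}(E,x)=\chi_P(E,\zeta x).
\end{gather}

\section{Bethe equations at a prime dividing the length}\label{S:p}

Fix a prime $p$ that divides $N$ and not $M$, and set $m=N/p$. We call the residue classes modulo $m$ in $\ZZ/N$ \emph{rows}. Each row has $p$ elements. The \emph{profile} of $I$ is the function $\nu$ on $\ZZ/m$ that counts the elements of $I$ in each row. Fix an embedding of $\QQ(\zeta)$ in $\CC_p$, with absolute value $|\cdot|$. We call a subset $J$ \emph{integral} if the coefficients of $Q_J$ lie in $\cO_{\CC_p}[[x]]$.

\begin{prop}\label{P:p}
If $I,I'\in\Omega_P$ have the same profile, then $I\approx I'$. Moreover, $(I,J)\approx(I',J)$ for every integral $J$.
\end{prop}

We first separate a decoupled part from \eqref{BE}. We have
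\begin{gather*}
S(z,w)=\frac{1-2z}{1-2w}\,T(z,w),\qquad T(z,w)=1+\frac{2zw(z-w)}{(1-2z)(1-2w+zw)}.
\end{gather*}
Put
\begin{gather*}
z_*=\frac{N}{2(N-M)},\qquad z_j=z_*s_j,\qquad F(s)=s^N(1-2z_*s)^{-M}.
\end{gather*}
Note that $|z_*|=|N|<1$. With a new variable $c$, the equations \eqref{BE} become
\begin{gather}\label{BEp}
F(s_j)=c\,\Theta_j,\qquad x^N=z_*^Nc\,\Pi,\qquad
\Theta_j=\prod_k\frac{T(z_j,z_k)}{T(z_*,z_k)},\qquad \Pi=\prod_k\frac{1-2z_k}{T(z_*,z_k)}.
\end{gather}
The difference $T-1$ starts in degree three, and $\Theta_j=1$ at $s_j=1$. Hence
\begin{gather}\label{Theta}
\Theta_j=1+N^3(s_j-1)B_j,\qquad \Pi=1+NB,
\end{gather}
where $B_j$ and $B$ are power series in the $s_k$ whose coefficients are integral and tend to zero.

For $|a|\le1$ we expand
\begin{gather*}
\frac{F(a(1+\eps))}{F(a)}=(1+\eps)^N\Big(1-\frac{2z_*a\,\eps}{1-2z_*a}\Big)^{-M}=1+D(a)\eps+R(a,\eps),\\
D(a)=\frac{N(1-a)}{1-2z_*a},\qquad R(a,\eps)=\sum_{n\ge2}r_n(a)\eps^n .
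\end{gather*}
Here $|r_n(a)|\le|N/n|$, because $\binom Nn=\frac Nn\binom{N-1}{n-1}$. Also $r_2(1)=-N/(2-4z_*)$. The number $\rho=|p|^{1/(p-2)}$ satisfies $\rho^{n-2}\le|n|$ for all $n\ge2$. It follows that
\begin{gather}
|R(a,\eps)-R(a,\eps')|\le|N|\,\eta\,|\eps-\eps'|\qquad\text{for } |\eps|,|\eps'|\le\eta\le\rho,\label{Lip}\\
|F(s)-F(1)|=|N|\,|s-1|^2\qquad\text{for } |s-1|<\rho.\label{quad}
\end{gather}

Choose $\beta\in p^{\QQ}$ with $|N|^2<\beta<\rho$. Let $\cO$ be the ring of analytic functions on the annulus
\begin{gather*}
|N|\beta^2\le|c-F(1)|\le1 .
\end{gather*}
This annulus contains $c=0$. Taylor expansion there embeds $\cO$ in $\CC_p[[t]]$, where $c=t^N$. The decoupled equation $F(s)=c$ is the monic equation $s^N=c(1-2z_*s)^M$. Its roots are series $a_j=\zeta^jt+O(t^2)$, $j\in\ZZ/N$.

Let $L$ be the field generated by the $a_j$ over the fraction field of $\cO$. Its Galois group $\Gamma$ acts on $\ZZ/N$ by $\gamma(a_j)=a_{\gamma j}$. Let $A\subset\CC_p[[t]]$ be the integral closure of $\cO$ in $L$. It is a reduced affinoid algebra, so it is complete for the supremum norm \cite[Section~6.2.4]{BGR}. The group $\Gamma$ acts on $A$ by isometries. By \eqref{quad}, at every point of $A$ we have
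\begin{gather}\label{away}
|a_j|\le1,\qquad |a_j-1|\ge\beta .
\end{gather}
Finally, write $N=qN'$, where $q$ is a power of $p$ and $p\nmid N'$.

\begin{lem}\label{L:Gamma}
The ring $A$ contains $t^q$. Every permutation of $\ZZ/N$ that preserves each row belongs to $\Gamma$ and fixes $t^q$.
\end{lem}

The proof is given in Appendix~\ref{A:Gamma}.

\begin{proof}[Proof of Proposition~\ref{P:p}]
We solve the first equations of \eqref{BEp} in $A$ in the form $s_j=a_j(1+\eps_j)$, $j\in I$. By \eqref{away}, $D(a_j)$ is invertible in $A$. The equations read
\begin{gather}\label{fix}
\eps_j=D(a_j)^{-1}\big(\Theta_j-1-R(a_j,\eps_j)\big).
\end{gather}
Suppose that all $\eps_k$ have norm at most $|N|^2$. At every point we then have
\begin{gather*}
|s_j-1|=|a_j-1|,\qquad |D(a_j)|=|N||a_j-1|\ge|N|\beta .
\end{gather*}
By \eqref{Theta} and \eqref{Lip}, the right side of \eqref{fix} has norm at most $\max(|N|^2,|N|^4/\beta)=|N|^2$. Both $\Theta_j$ and $R$ have Lipschitz constant at most $|N|^3$ in the $\eps_k$. So the right side is a contraction, with constant $|N|^2/\beta<1$. Let $s^I_j\in A$ be given by its unique fixed point. Uniqueness implies
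\begin{gather}\label{equiv}
\gamma(s^I_j)=s^{\gamma I}_{\gamma j},\qquad\gamma\in\Gamma .
\end{gather}

At $t=0$, equation \eqref{fix} says $(1+\eps_j)^N=1$, which forces $\eps_j=0$ there. Let $x_I\in\CC_p[[t]]$ be the $N$th root of $z_*^Nc\,\Pi$ with leading term $z_*t$. Uniqueness of formal solutions gives $z_*s^I_j=x_I\,y^I_j(x_I)$. We also have
\begin{gather}\label{xI}
x_I^q=(z_*t)^q\,\Pi^{1/N'},\qquad x_I^M=\zeta^{-P(I)}\prod_{j\in I}z_*s^I_j,
\end{gather}
where $\Pi^{1/N'}\in A$ is given by the binomial series. Since $\gcd(q,M)=1$, it follows that $x_I\in L$. Hence $x_I\in A$, and its norm is at most $|N|$.

By Lemma~\ref{L:Gamma}, some $\gamma\in\Gamma$ fixes $t^q$ and maps $I$ to $I'$. Since $P(I)=P(I')$, equations \eqref{equiv} and \eqref{xI} give $\gamma(x_I)=x_{I'}$. So $\gamma$ takes $Q_I$ evaluated at $x_I$ to $Q_{I'}$ evaluated at $x_{I'}$. If $J$ is integral, the series in $Q_J$ converge in $A$ at $x_I$, and by continuity $\gamma$ takes their values at $x_I$ to their values at $x_{I'}$. The substitutions $x\mapsto x_I$ and $x\mapsto x_{I'}$ are injective on $\CC_p[[x]]$. Therefore the polynomial relations are the same on both sides.
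\end{proof}

In Section~\ref{S:alt} we will need some integral subsets.

\begin{prop}\label{P:int}
Let $p=3$ and $9\nmid N$. If $J$ consists of complete rows and one further element $j_0$, then $J$ is integral.
\end{prop}

\begin{proof}
For a row $C$ let $\omega_C=\zeta^{3j}$, $j\in C$. We look for $Q=(y-y_0)\prod_CF_C(y)$, where $C$ runs over the complete rows of $J$ and $F_C$ is a monic cubic. At $x=0$ we require $F_C=y^3-\omega_C$ and $y_0=\zeta^{j_0}$.

Let $S_Q(y)$ be the product of $S(xy,xy_k)$ over the roots $y_k$ of $Q$. It is a series $1+O(x)$, whose coefficients are integer polynomials in $y$ and in the coefficients of $Q$. We impose
\begin{gather*}
y^N-S_Q(y)\equiv0\pmod{F_C}\quad\text{for all } C,\qquad Q(0)=(-1)^M\zeta^{P(J)} .
\end{gather*}
The $m$ factors $y^3-\omega_C$ of $y^N-1$ are pairwise coprime in characteristic $3$, because $3\nmid m$. So the Jacobian of this system at $x=0$ is a unit, and there is a solution over $\cO_{\CC_3}[[x]]$.

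The roots of the $F_C$ satisfy their Bethe equations. The product of all $M$ Bethe equations is $(\prod_k y_k)^N=1$, which holds by the second condition. So the equation for $y_0$ holds too, and $Q=Q_J$.
\end{proof}

\section{Bethe equations at the prime 2}\label{S:2}

A \emph{reflection} $\sigma(j)=a-j$ of $\ZZ/N$ has one fixed point and $(N-1)/2$ orbits of size two, which we call \emph{pairs}. With respect to a subset $I$, a pair is \emph{full}, \emph{blocked} or \emph{empty} if it contains two, one or no elements of $I$. Let $U(I)$ be the set of unblocked pairs.

\begin{prop}\label{P:2}
For each reflection $\sigma$ there is a finite group $\Gamma_\sigma$, with a transitive action on every non-empty set $U$ of pairs, that has the following property. For $\gamma\in\Gamma_\sigma$, let $\gamma I$ be obtained from $I$ by moving its full pairs according to the action on $U(I)$ and keeping its other elements. Then $(I)_I\approx(\gamma I)_I$, where the tuples run over all $M$-element subsets.
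\end{prop}

\begin{proof}
After a shift, $\sigma(j)=-j$. Let $W$ be the ring of Witt vectors of $\FF$. It contains $\zeta$, and the powers of $\zeta$ remain distinct modulo $2$. Put
\begin{gather*}
\Lambda=W\big[x,g,(1-g)^{-1}\big]\big/\big((1+x^2)g-2\big).
\end{gather*}
This ring is regular. Indeed, its generic fibre is smooth, and in characteristic $2$ the equation lies in the square of a maximal ideal only at $x=g=1$, a point we have removed. The special fibre consists of the lines $g=0$ and $x=1$.

\emph{Step 1. An integral form of the equations.} Fix $I$. For $j\in I$, let $S_j$ be the product of $S(z_j,z_k)$ over $k\in I$, $k\ne\pm j$, where $z_j=xy_j$. We invert the denominators of these factors. Since
\begin{gather}\label{Smod2}
S(z,w)=1+\frac{2(w-z)}{1+zw-2w},
\end{gather}
each $S_j-1$ is divisible by $2$. If $j$ is not in a full pair, we impose $y_j^N=S_j$. For each full pair $\{j,-j\}$ we introduce two more unknowns $\tau$, $\Phi$ and impose
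\begin{gather}\label{pair}
\begin{gathered}
y_j^N=\tau S_j,\qquad y_jy_{-j}=1+2\Phi,\qquad \tfrac12\big((1+2\Phi)^N-S_jS_{-j}\big)=0,\\
(1+gx^2\Phi)(1-\tau)=g(z_j-\tau z_{-j}).
\end{gathered}
\end{gather}
These equations are defined over $\Lambda$. Multiplied by $1+x^2$, the last one becomes
\begin{gather*}
(1+z_jz_{-j})(1-\tau)=2(z_j-\tau z_{-j}),
\end{gather*}
that is, $\tau=S(z_j,z_{-j})$. So in characteristic zero, near $x=0$, the system is equivalent to \eqref{BE}.

Take one such system for every $I$. Let $V$ be the open part of their joint solution scheme where the Jacobian is invertible. It is \'etale over $\Lambda$, hence regular. So \emph{its connected components are irreducible}.

\emph{Step 2. The line $g=0$ in characteristic $2$.} Here the equations give $\tau=1$, $y_j^N=1$, $y_jy_{-j}=1$, and they determine $\Phi$. The Jacobian is triangular and invertible. Thus any assignment of distinct $N$th roots of unity to the $y_j$, $j\in I$, in which exactly the full pairs receive mutually inverse values, gives a solution along this line. The inverted denominators reduce to $1+x^2y_jy_k$ with $y_jy_k\ne1$. They do not vanish at $x=0$ or at $x=1$. So each assignment, made for all $I$, gives a connected curve in $V$ joining a point over $x=0$ to a point over $x=1$.

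\emph{Step 3. The line $x=1$ in characteristic $2$.} We keep $y_k=\zeta^k$ for $k$ outside the full pairs. For a full pair put $y_j=z$, $y_{-j}=z^{-1}$ and $\tau=z^N$. Define
\begin{gather*}
w(z)=\frac{z}{1+z^2},\qquad w_k=w(\zeta^k)=w_{-k}\quad(k\ne0).
\end{gather*}
The $w_k$ are distinct for distinct pairs. By \eqref{Smod2}, the third equation of \eqref{pair} reads
\begin{gather*}
\Phi=\sum_{k\in I,\ k\neq\pm j}\Big(\frac{z+y_k}{1+zy_k}+\frac{1+zy_k}{z+y_k}\Big)=\sum_{k\in I,\ k\neq\pm j,0}\frac1{w(z)+w(y_k)} .
\end{gather*}
The two members of any other full pair contribute equal terms, which cancel. Hence $\Phi$ is the sum of $1/(w+w_k)$ over the blocked pairs, where $w=w(z)$.

The last equation of \eqref{pair} is $(1+g\Phi)(1+z^N)=g(z+z^{N-1})$. We have the identity
\begin{gather*}
\frac{z+z^{N-1}}{1+z^N}=1+\sum_{\text{all pairs}}\frac1{w+w_k}.
\end{gather*}
Indeed, the left side is a function of $w$, has simple poles of residue $1$ at the $w_k$ and no others, and equals $1$ at $z=1$. So the last equation holds whenever
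\begin{gather}\label{res}
(1+g)\,e_U(w)+g\,e_U'(w)=0,\qquad e_U(w)=\prod_{\{k,-k\}\in U}(w+w_k),\qquad U=U(I).
\end{gather}
This is the same equation for all the full pairs of $I$. It is irreducible over $\FF(g)$, since it is linear in $g$ and $e_U$ is prime to $e_U'$. As an equation for $z$, it has at $g=0$ the simple roots $\zeta^j$, where $j$ runs over the members of the pairs in $U$.

Let $Y$ be the smooth irreducible curve whose function field is generated over $\FF(g)$ by all the roots $z$, for all $U$. Let $\Gamma_\sigma$ be the Galois group of this extension, which is unramified at $g=0$. Fix a point $o\in Y$ over $g=0$, and let $z_{U,j}$ be the root with value $\zeta^j$ at $o$. The rule $\gamma(z_{U,j})=z_{U,\gamma j}$ defines an action of $\Gamma_\sigma$ on $U$. It is transitive because \eqref{res} is irreducible. For each $\gamma$ there is a point $o_\gamma$ over $g=0$ at which every $z_{U,j}$ has the value $\zeta^{\gamma j}$.

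\emph{Step 4. Joining the labels.} Set $y_j=z_{U(I),j}$ for the members $j$ of the full pairs of each $I$. This gives a solution of our system over an open subset of $Y$. At $o$ and at $o_\gamma$ it passes through the points over $x=1$ found in Step~2, for the labels $(I)_I$ and $(\gamma I)_I$ respectively. These points lie in $V$. So a connected open subset of $Y$, containing $o$ and $o_\gamma$, maps to $V$.

Together with Step~2, this shows that the two points over $x=0$ with labels $(I)_I$ and $(\gamma I)_I$ lie on one connected component $V_0$ of $V$. They are the reductions of the two corresponding $W$-points over $x=0$, $g=2$. The generic fibre of $V_0$ is an irreducible curve, \'etale over the $x$-line. Its formal branches at these two points are the solutions of Section~\ref{S:BA} with the two labels. Each branch is Zariski dense in the curve, so they satisfy the same polynomial relations.
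\end{proof}

\section{Irreducibility of the spectral curve}\label{S:irr}

We keep the notation $p$, $m$ and put $h=(p+1)/2$. Let $\cS$ be a non-empty family of $M$-element subsets such that membership in $\cS$ depends only on the profile. We then also regard $\cS$ as a set of profiles, and we are free to rearrange the elements (\emph{particles}) inside each row. We call $a\in\ZZ/m$ \emph{admissible} if $\cS$ is invariant under $\Gamma_\sigma$ for some reflection $\sigma$ that reduces to $i\mapsto a-i$ modulo $m$.

Such a reflection preserves the \emph{middle row} $a/2$, which consists of the fixed point and $h-1$ pairs. The other rows form \emph{couples} $\{i,a-i\}$, each made of $p$ pairs. The \emph{load} of a couple is $\nu_i+\nu_{a-i}$. A couple of load $n$ can be arranged with exactly $|n-p|$ unblocked pairs. These are all empty if $n<p$ and all full if $n>p$.

\begin{lem}\label{L:min}
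Let $\nu$ minimize $\sum_i\nu_i^2$ on $\cS$, and let $a$ be admissible. Then $\nu_{a/2}\le h$. If $\nu_{a/2}\le h-2$, then all loads are at most $p$.
\end{lem}

\begin{proof}
We may assume $\nu_{a/2}\notin\{h-1,h\}$. Arrange the couples as just described. If $\nu_{a/2}\le h-2$, put the particles of the middle row in distinct pairs, which leaves at least one empty pair. If $\nu_{a/2}\ge h+1$, do the same with the holes, which leaves at least one full pair. It suffices to show that the resulting set $I$ has no full pair.

Suppose it has one. Since $M<N/2$, it also has an empty pair. By transitivity, some $\gamma\in\Gamma_\sigma$ changes the status of a pair in the middle row. In passing from $I$ to $\gamma I$, the number $|\nu_{a/2}-p/2|$ decreases strictly. In each couple, $\nu_i-\nu_{a-i}$ is unchanged and $|\nu_i+\nu_{a-i}-p|$ does not increase. So $\sum_i(\nu_i-p/2)^2$ decreases, a contradiction.
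\end{proof}

The groups $\Gamma_\sigma$ are only known to be transitive. The next lemma gives full symmetry by comparing two sets of unblocked pairs.

\begin{lem}\label{L:freeze}
Let $\cF$ be a family of subsets of a finite set $U'$. Let $T_0\subset T\subset U'$ with $|T|\in\{1,2\}$, and put
\begin{gather*}
U=U'\setminus T,\qquad \cF_0=\{X\subset U:X\cup T_0\in\cF\}.
\end{gather*}
Suppose that $\cF$ and $\cF_0$ are invariant under transitive groups on $U'$ and $U$ respectively. Suppose also that $\cF$ is invariant under the permutations of $T$, and under those of some three-element set. Then $\cF_0$ is invariant under all permutations of $U$.
\end{lem}

\begin{proof}
Call two points of $U'$ equivalent if they are equal or their transposition preserves $\cF$. This is an equivalence relation. By transitivity its classes have a common size $b$, and $b\ge3$. The set $T$ lies in one class.

The analogous classes for $\cF_0$ also have a common size. They are unions of the previous classes with $T$ removed. So one of them has size congruent to $-|T|\not\equiv0$ modulo $b$, while any other has size divisible by $b$. Hence there is only one class.
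\end{proof}

A \emph{move with sum $a$} replaces two particles in rows $i$, $a-i$ (the \emph{source}) by two particles in rows $i'$, $a-i'$ (the \emph{target}). The source and the target are different couples, or one of them is the middle row.

\begin{lem}\label{L:move}
Let $\nu'$ be obtained from $\nu\in\cS$ by a move with admissible sum $a$. Then $\nu'\in\cS$ in each of the following cases:
\begin{itemize}
\item[(a)] all the values of $\nu$ and $\nu'$ are at most $h$;
\item[(b)] $p=3$, the target is a couple of load zero, $\nu_{a/2}\le2$, and all loads of $\nu$ are at most $3$;
\item[(c)] $p=3$, the target is a couple of load zero, $\nu_{a/2}\in\{1,2\}$, and the source is a couple.
\end{itemize}
\end{lem}

\begin{proof}
In cases (a) and (b), remove the two particles. The source and the target can then both be arranged with no full pair and at least one empty pair. The middle row can be arranged with no full pair. If the other couples have load at most $p$, we obtain a set with profile $\nu$ that has exactly one full pair, lying in the source, and has an empty pair in the target. Transitivity of $\Gamma_\sigma$ performs the move. This proves (b). It also proves (a), unless some other couple has $h$ particles in each of its rows.

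In that remaining case, arrange this couple with all its $p$ pairs unblocked, $h$ of them full. Let $T$ consist of one full and one empty pair of the couple, and let $T_0$ consist of the full one. We get the same profile if we block both pairs of $T$, putting one particle in each row.

In case (c), let $T$ consist of the only pair of the middle row. It can be arranged unblocked: empty if $\nu_{a/2}=1$, full if $\nu_{a/2}=2$. Take $T_0=\varnothing$ or $T_0=T$ accordingly. By changing the occupation of the fixed point, we get the same profile with this pair blocked.

In both cases, choose an arrangement of $\nu$ with $T$ unblocked, a full pair in the source and an empty pair in the target. Let $U'$ be its set of unblocked pairs. Let $\cF$ be the family of choices of full pairs in $U'$ that give a member of $\cS$. Then $\cF_0$ is the corresponding family for the arrangement with $T$ blocked. Both families are invariant under $\Gamma_\sigma$. Permuting unblocked pairs inside one couple preserves the profile, and hence $\cF$. Some couple has $p\ge3$ unblocked pairs: the one containing $T$ in case (a), the target in case (c). Lemma~\ref{L:freeze} now lets us exchange the full pair of the source with the empty pair of the target.
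\end{proof}

\begin{lem}\label{L:conn}
Let $b\ge1$ and $M<bm$. Two profiles with $M$ particles, with values at most $b$ and with the same $\sum_ii\nu_i\in\ZZ/m$, are joined by a sequence of moves through profiles with values at most $b$.
\end{lem}

The proof is given in Appendix~\ref{A:conn}.

\begin{thm}\label{T:irr}
Let $N$ be odd, let $0<M<N$, and suppose that some prime factor of $N$ does not divide $M$. Then $I\approx I'$ for all $I,I'\in\Omega_P$, and $\chi_P(E,x)$ is irreducible over $\CC(x)$, for every momentum $P$.
\end{thm}

\begin{proof}
As before, spin reversal lets us take $M<N/2$. Let $\mathcal C\subset\Omega_P$ be an equivalence class of $\approx$, and let $\cS$ be the union of its shifts by multiples of $m$. These shifts preserve profiles. Since $p\nmid M$, they lie in the $p$ different sectors with momentum congruent to $P$ modulo $m$. So $\cS\cap\Omega_P=\mathcal C$, and by Proposition~\ref{P:p} membership in $\cS$ depends only on the profile.

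By Proposition~\ref{P:2}, every $a$ is admissible. Every row is the middle row for some $a$, so by Lemma~\ref{L:min} the family $\cS$ contains a profile with values at most $h$. By Lemmas~\ref{L:move}(a) and~\ref{L:conn}, it contains all such profiles with $\sum_ii\nu_i\equiv P$ modulo $m$. Any two classes $\mathcal C$ therefore meet, and there is only one.

All the roots $E_I$ of $\chi_P$ are thus conjugate, so $\chi_P$ is a power of an irreducible polynomial. By Proposition~\ref{P:formal} it has a simple root, so it is irreducible.
\end{proof}

The hypothesis holds for all $M$ if $N$ is squarefree, and for $M=(N\pm1)/2$ if $N$ is any odd number.

\begin{cor}\label{C:irr}
Under the same hypothesis, let $\chi$ be the characteristic polynomial of $H(x)$ on the whole $M$-magnon space.
\begin{itemize}
\item[(i)] Over $\CC(\kappa)$, $\kappa=x^N$, the polynomial $\chi$ is the product of exactly $\gcd(N,M)$ irreducible factors, and they are distinct. In particular, the spectrum is simple for all but finitely many twists.
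\item[(ii)] Let $\gcd(N,M)=1$ and $\kappa=e^{i\theta}$. For all rational values of $\cos\theta$ outside a thin subset of $\QQ$, every eigenvalue is an algebraic number of degree exactly $\binom NM$.
\end{itemize}
\end{cor}

\begin{proof}
The $\chi_P$ are irreducible, and they are distinct by Proposition~\ref{P:formal}. By \eqref{shift}, the Galois group of $\CC(x)$ over $\CC(\kappa)$ permutes them in $\gcd(N,M)$ orbits. This gives (i).

Since $H(x^{-1})$ is the transpose of $H(x)$, the polynomial $\chi$ lies in $\ZZ[E,\kappa+\kappa^{-1}]$. Hilbert's irreducibility theorem says that an irreducible polynomial over $\QQ(t)$ stays irreducible at all rational $t$ outside a thin set \cite[Chapter~3]{Serre}. This gives (ii).
\end{proof}

\begin{rmk}
The eigenvalues of the transfer matrix are rational in $x$ and $Q_I$, by the T-Q equation. So they are conjugate within a sector as well. A numerical method that starts from one solution and follows loops in the twist can therefore reach all solutions of the sector.

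For the symmetric exclusion process, the cumulant generating function of the total current is the Perron eigenvalue of \eqref{H}. Under the hypothesis of Theorem~\ref{T:irr} it determines the entire spectrum at zero momentum. When $\gcd(N,M)=1$, its algebraic degree over $\CC(x)$ is $\frac1N\binom NM$.
\end{rmk}

\section{The monodromy group}\label{S:alt}

Let $\gcd(N,M)=1$. By \eqref{shift} all the sectors are equivalent, and they have dimension $d=\frac1N\binom NM$. Let $G$ be the Galois group of $\chi_P$ over $\CC(x)$, that is, the monodromy group of the eigenvalues. It acts transitively on $\Omega_P$, by Theorem~\ref{T:irr}.

\begin{thm}\label{T:alt}
Let $N\equiv\pm3\pmod{18}$, $M\equiv1\pmod3$, $\gcd(N,M)=1$ and $10\le M<N/6$. Then $G$ is doubly transitive. If moreover $M\ge N^{2/3}$ and $N$ exceeds an absolute constant, then $G$ is the alternating group $A_d$ or the symmetric group $S_d$.
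\end{thm}

\begin{proof}
Take $p=3$, so that $h=2$, and write $M=3n+1$. Then $n\ge3$ and $m>2M>6n$. Let $J$ consist of the rows $1,\dots,n$ and one element of row $0$. Denote its profile by $\nu^0$, and choose $P=P(J)$. The sum of the rows of any two particles of $J$ lies in
\begin{gather*}
\Sigma=\{1,\dots,2n\}\subset\ZZ/m .
\end{gather*}

Take an orbit, other than $\{J\}$, of the stabilizer of $J$ in $G$. Let $\cS$ be the union of its shifts by multiples of $m$. The only sets with profile $\nu^0$ are the three shifts of $J$. They are integral by Proposition~\ref{P:int}, and they are not in $\cS$. By Proposition~\ref{P:p}, membership in $\cS$ depends only on the profile. A reflection that reduces to $a\notin\Sigma$ has no full pair in any shift of $J$, so $\Gamma_\sigma$ fixes these shifts. By Proposition~\ref{P:2}, every $a\notin\Sigma$ is admissible. We will show that $\cS$ contains all profiles with values in $\{0,1\}$ and $\sum_ii\nu_i\equiv P$ modulo $m$. Then there is only one such orbit, and $G$ is doubly transitive.

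\emph{Step 1. Every profile other than $\nu^0$ has two particles with sum outside $\Sigma$.} Suppose that all sums lie in $\Sigma$. Adding a third particle shows that any two particles are at cyclic distance less than $2n$. As $6n<m$, they all lie in an arc of length less than $2n$. Lift them to integers along this arc. All the sums then lie in a single translate of $[1,2n]$ by a multiple of $m$. After subtracting half of this multiple, we have positions $r_1\le\dots\le r_M$, all in $\ZZ$ or all in $\ZZ+\frac12$, with
\begin{gather*}
r_1+r_2\ge1,\qquad r_{M-1}+r_M\le2n .
\end{gather*}
Each position is used at most three times. In particular, $r_2,\dots,r_{M-1}$ lie in $[\frac12,n]$. They are $3n-1$ in number, so they use all $n$ available positions there.

In the half-integer case we get $r_2=\frac12$ and $r_{M-1}=n-\frac12$. Then $r_1\geq\frac12$ and $r_M\le n+\frac12$. Since $M>3n$, we must have $r_M=n+\frac12$, and the positions $\frac12,\dots,n-\frac12$ are completely filled. In the integer case we get $r_2=1$ and $r_{M-1}=n$. Then $r_1\geq0$ and $r_M=n$, and $M>3n$ forces the profile $\nu^0$.

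So apart from $\nu^0$ there is one exceptional profile $\nu^1$, obtained from $\nu^0$ by the reflection $i\mapsto n+\frac12-i$, where $\frac12=(m+1)/2$ in $\ZZ/m$. Strictly, the claim of this step holds for profiles other than $\nu^0$ and $\nu^1$. We check that $\nu^1$ does not occur in $\cS$. In $\ZZ/m$,
\begin{gather*}
2\sum_ii\nu^0_i=3n(n+1),\qquad 2\sum_ii\nu^1_i=3n^2+2n+1 .
\end{gather*}
The difference is $n-1$, which is non-zero because $3\le n<m$. So $\nu^1$ has the wrong momentum, and the claim holds for every profile in $\cS$.

\emph{Step 2. The family $\cS$ contains a profile with values in $\{0,1\}$.} Let $\nu$ minimize $\sum\nu_i^2$ on $\cS$, and suppose that $\nu_i\ge2$ for some $i$. At most $M-1<(m-1)/2$ rows are occupied, so for every $a$ there is a couple of load zero. A move to such a couple changes $\sum\nu_i^2$ by $2(2-l)$ if the source is a couple of load $l$. It changes it by $-2$ if the source is a middle row with two particles.

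Let $a\notin\Sigma$. By Lemma~\ref{L:min}, $\nu_{a/2}\le2$. All loads are at most $3$: this follows from Lemma~\ref{L:min} if $\nu_{a/2}=0$, and from Lemma~\ref{L:move}(c) and minimality otherwise. So Lemma~\ref{L:move}(b) applies, and any two particles with sum $a$ can be moved to any couple of load zero. By minimality,
\begin{gather}\label{light}
\text{two particles with sum outside $\Sigma$ lie in singly occupied rows.}
\end{gather}
In particular, the $m-2n$ rows $j$ with $i+j\notin\Sigma$ are all empty.

By Step~1, there are two particles with some sum $a\notin\Sigma$. Among the rows $j$ just found, at most $M-1$ have $a-j$ occupied, and at most one is the middle row. Since $m-2n>M$, one of them belongs to a couple of load zero. Move the two particles there. We obtain another minimizer, in which the rows $i$ and $j$ contradict \eqref{light}.

\emph{Step 3. These profiles are all connected.} By Lemma~\ref{L:conn} with $b=1$, it suffices to perform one move $(i,j)\to(i',j')$ between two profiles with values in $\{0,1\}$. Put $\delta=i-i'=j'-j$.

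Among the other $M-2$ particles fix one, in row $u$. Its sums with the remaining ones take $M-3>2n$ distinct values, so $s=u+v\notin\Sigma$ for one of them, in row $v$. Choose $t$ such that $i+t\notin\Sigma$, $j'+t\notin\Sigma$ and $s-t\notin\{t,t+\delta\}$. These conditions exclude at most $4n+2<m$ values. The four moves
\begin{gather*}
(u,v)\to(t,s-t),\quad (i,t)\to(i',t+\delta),\quad (j,t+\delta)\to(j',t),\quad (t,s-t)\to(u,v)
\end{gather*}
(some of which may be trivial) have admissible sums and pass through profiles with values at most $2$. Lemma~\ref{L:move}(a) applies to each. Their composition is the required move. This proves double transitivity.

\emph{Step 4. An element with small support.} We use two classical theorems. By Ingham \cite{Ing}, the interval $[X-X^{0.63},X]$ contains a prime for all large $X$. By Bochert \cite{Boc,Sch}, in a doubly transitive group of degree $d$ that does not contain $A_d$, every non-trivial element moves at least $d/4-1$ points.

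Two distinct elements of $\ZZ/N$ form a pair for exactly one reflection. So there is a reflection $\sigma(j)=a-j$ for which the mean number of full pairs, over $I\in\Omega_P$, is at most $\frac1N\binom M2<(M-1)/12$. Since $M\ge N^{2/3}$, we can choose a prime $\ell$ such that $b=(N-1)/2-\ell$ lies in $[M/20,M/10]$.

There is a set $I_1\in\Omega_P$ with exactly $b$ blocked pairs. Indeed, it must have $\lfloor(M-b)/2\rfloor$ full pairs, and contain the fixed point exactly when $M-b$ is odd. The momentum then prescribes only the sum of the $b$ particles in blocked pairs. Choose $b-2$ of them so that the sum required of the last two is not $a$. Then at most $4b+1<N$ of the $N$ choices for the last two are forbidden.

The group $\Gamma_\sigma$ is transitive on the $\ell$-element set $U(I_1)$. So it contains an element $\gamma$, of order a power of $\ell$, that acts on $U(I_1)$ as an $\ell$-cycle. It moves $I_1$, which has both full and empty pairs. It acts trivially on every $U$ with $|U|<\ell$.

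A set moved by $\gamma$ therefore has at most $b$ blocked pairs, and so at least $(0.9M-1)/2$ full pairs. By Markov's inequality, the proportion of such sets in $\Omega_P$ is at most
\begin{gather*}
\frac{M-1}{6(0.9M-1)}<\frac15 .
\end{gather*}
By Proposition~\ref{P:2}, $\gamma$ defines a non-trivial element of $G$. It moves fewer than $d/5<d/4-1$ points, so $G\supset A_d$.
\end{proof}

\begin{cor}
Under the hypotheses of the first part of Theorem~\ref{T:alt}, a combination $\sum_{I\in\Omega_P}c_IE_I(x)$ with constant coefficients is a rational function of $x$ only if all the $c_I$ are equal. Under those of the second part, no $E_I(x)$ can be expressed by radicals over $\CC(x)$.
\end{cor}

\begin{proof}
The vectors $(c_I)$ that give a rational function form a proper $G$-submodule of $\CC^d$ containing the constants. By double transitivity, $\CC^d$ modulo the constants is irreducible, which gives the first claim. The second follows because $\chi_P$ is irreducible and $A_d$ is not solvable.
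\end{proof}

\section{Conclusion}\label{S:con}

For odd squarefree $N$, and more generally under the hypothesis of Theorem~\ref{T:irr}, magnetization and momentum are the only invariants of an eigenstate of the isotropic chain under analytic continuation in the twist. In the range of Theorem~\ref{T:alt} the Galois group has index at most two in the largest possible one. So the Bethe equations cannot be split further into smaller systems with coefficients rational in the twist.

Several cases are not covered. If every prime factor of $N$ divides $M$, the estimates of Section~\ref{S:p} do not apply. If $N$ is even, the roots of unity collide modulo $2$, and Section~\ref{S:2} does not apply. At half filling the statement itself must change, since spin reversal combined with a reflection of the chain commutes with $H(x)$. We expect $G=S_d$ whenever $\gcd(N,M)=1$, but we have proved neither this nor the exclusion of $A_d$ in Theorem~\ref{T:alt}.

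Our results concern the twist as a variable, or at most of its rational values. They do not decide the conjecture of \cite{BM} at the periodic point. It would also be interesting to extend the two degenerations to the higher spins considered in \cite{BSV}.

\appendix

\section{Galois group of the decoupled equation}\label{A:Gamma}

We prove Lemma~\ref{L:Gamma}. Since $p\nmid N'$, the binomial series for $(1-2z_*a_j)^{-M/N'}$ converges in $A$. Comparing two $N'$th roots of $c$ at $t=0$ gives
\begin{gather*}
a_j^q\,(1-2z_*a_j)^{-M/N'}=(\zeta^jt)^q .
\end{gather*}
So $t^q\in A$, and for every $\gamma\in\Gamma$ and every $j$,
\begin{gather}\label{tq}
\gamma(t^q)=\zeta^{q(\gamma j-j)}\,t^q .
\end{gather}
The substitution $t\mapsto\zeta t$ shows that $\Gamma$ contains the cycle $j\mapsto j+1$.

Next we find a transposition. Choose a real number $\eta\notin p^{\QQ}$ with $\beta<\eta<\rho$. Complete the fraction field of $\cO$ for the Gauss norm on the circle $|c-F(1)|=|N|\eta^2$. The resulting field $\hat K$ has value group $p^{\QQ}\eta^{2\ZZ}$. The Galois group of $F(s)=c$ over $\hat K$ is a subgroup of $\Gamma$.

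The equation $F(s)=F(1)$ has a double root at $s=1$. By \eqref{quad}, each of its other roots $b$ satisfies $|b-1|\ge\rho$, so $|D(b)|\ge|N|\rho$. Thus there are $N-2$ such roots, all simple. By \eqref{Lip}, the map
\begin{gather*}
\eps\mapsto D(b)^{-1}\big(c/F(1)-1-R(b,\eps)\big)
\end{gather*}
is a contraction of the ball $|\eps|\le\eta$ in $\hat K$, with constant $\eta/\rho$. It gives a root $b(1+\eps)\in\hat K$ of $F(s)=c$. The same estimate shows that $F$ is injective on $|s-b|\le\eta$. So these discs are disjoint, and we obtain $N-2$ distinct roots in $\hat K$.

By the Newton polygon of $F(s)-c$ at $s=1$, the two remaining roots satisfy $|s-1|=\eta$. This number is not in the value group of $\hat K$, so they do not lie in $\hat K$. Hence $\Gamma$ contains a transposition $(j\ j')$.

A transposition has a fixed point, so \eqref{tq} shows that it fixes $t^q$ and that $q(j'-j)=0$ in $\ZZ/N$. The subgroup generated by $j'-j$ is therefore a non-trivial $p$-group, and it contains $m$. The conjugates of $(j\ j')$ by the cycle generate the full symmetric group of each coset of this subgroup. In particular they generate all permutations that preserve each row. Such permutations fix $t^q$, by \eqref{tq}. \qed

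\section{Connecting profiles by moves}\label{A:conn}

We prove Lemma~\ref{L:conn}, by the usual descent argument for systems of difference constraints (compare \cite{Mur}). List the particles of a profile periodically along $\ZZ$. A profile with values at most $b$ is then described by an integer sequence $(r_t)_{t\in\ZZ}$ with
\begin{gather*}
r_{t+M}=r_t+m,\qquad r_{t-1}\le r_t,\qquad r_{t-b}+1\le r_t .
\end{gather*}
Shifting the index by one changes $r_1+\dots+r_M$ by $m$. So the two given profiles can be described by sequences $r$, $r'$ for which this sum is the same. Put $\delta_t=r_t-r'_t$. It is periodic with mean zero.

Suppose $\delta\ne0$. We claim that there is an index $t$ with $\delta_t>0$ at which both inequalities for $r_t$ are strict. If $\delta_t>0$ and one of them is an equality, the corresponding index $t-1$ or $t-b$ also has $\delta>0$. If the claim were false, we could continue in this way until we returned to the same index modulo $M$, having lowered it by $wM$ with $w>0$. The value of $r$ would have dropped by $wm$, so there would have been exactly $wm$ steps of length $b$. This gives $wM\ge bwm$, contrary to $M<bm$.

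So we may lower $r_t$ and its periodic copies by one. Now $\delta$ has negative mean. By the symmetric argument we may raise some $r_{t'}$ with $\delta_{t'}<0$ by one. Together these two changes form a move, or leave the profile unchanged. They reduce $\sum_{t=1}^M|\delta_t|$ by two, and induction finishes the proof. \qed

\end{document}
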